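\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\hat d}
\newcommand{\shat}{{\hat\sigma}}
\newcommand{\that}{{\hat\theta}}
\newcommand{\Bhat}{\widehat B}
\newcommand{\Ehat}{\widehat E}
\newcommand{\what}{\widehat w}

\begin{document}

\title{Quasisymmetric uniformization of Besov (fractional Sobolev)
energies of arbitrary smoothness}
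\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
On fractal spaces, Besov energies can be nontrivial for smoothness
$\theta\ge1$. We consider them on complete uniformly perfect metric spaces with
doubling measures. We show that a quasisymmetric change of metric and a change
of measure can turn such an energy into one of smoothness less than $1$, on a
closed subset of $\R^N$, if and only if balls satisfy the natural upper
capacity bound. This bound is open-ended in $\theta$, and it is equivalent to
the Harnack inequality on disconnected sets for the associated nonlocal
$p$-Laplace equation. We also determine how far the smoothness can be lowered.
The infimum is either $0$ or at least $1/p$.}

\medskip
\noindent{\small \emph{Key words and phrases}: Besov energy, capacity,
conformal dimension, doubling measure, Harnack inequality, quasisymmetry, walk
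dimension.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 30L10. Secondary: 31E05, 35R11, 46E36.}

\section{Introduction}

Let $(Z,d,\nu)$ be a metric measure space, $1\le p<\infty$ and $\theta>0$.
Bj\"orn--Bj\"orn--Korte--Rogovin--Takala~\cite{BBKRT} constructed changes of
the metric and the measure which exchange bounded and unbounded spaces and
preserve, up to constants, the Besov energy
\begin{equation}\label{eq-Besov}
[u]^p_{\theta,p,d,\nu}=\int_Z\int_Z\frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}}
\frac{d\nu(y)\,d\nu(x)}{\nu(B(x,d(x,y)))}.
\end{equation}
Their transformations keep $\theta$ fixed. They allow $\theta\ge1$, a range
which matters on fractals such as the Sierpi\'nski carpet.

Most tools for studying \eqref{eq-Besov} stop at $\theta=1$, however. Below this
value, Lipschitz functions serve as cutoffs, and the Besov space is the trace of
a Sobolev space on a space supporting a Poincar\'e inequality~\cite{BBS}. Neither
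is available for $\theta\ge1$, cf.\ the comment after Definition~2.17
in~\cite{KRST}. In this paper we let the transformation change $\theta$ as well,
and we determine exactly when $\theta$ can be brought below $1$.

By a \emph{deformation} we mean a metric $\dhat$ which is quasisymmetrically
equivalent to $d$, together with a doubling measure $\mu$ and an exponent
$\that>0$. It is \emph{energy-preserving} if
\[
[u]_{\that,p,\dhat,\mu}\simeq[u]_{\theta,p,d,\nu}
\quad\text{for all continuous } u:Z\to\R.
\]
The measure $\mu$ may be singular with respect to $\nu$. A \emph{cutoff} for a
ball $B$ is a measurable function $\chi$ with $1_B\le\chi\le1_{2B}$. We say that
the \emph{capacity bound} $\Cp(\theta,p)$ holds if every ball $B=B(x,r)$ has a
cutoff with
\[
[\chi]^p_{\theta,p,d,\nu}\le C\,\frac{\nu(B)}{r^{\theta p}}.
\]
For doubling $\nu$ this is automatic when $\theta<1$.

Let $J$ be a symmetric kernel comparable to the kernel in \eqref{eq-Besov}, and
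consider bounded weak solutions of
\begin{equation}\label{eq-PDE}
\int_Z|u(x)-u(y)|^{p-2}(u(x)-u(y))J(x,y)\,d\nu(y)=0.
\end{equation}
We say that the \emph{Harnack inequality on disconnected sets} holds if for
every $L\ge1$ there is $C_L$ such that $\esssup_Bu\le C_L\essinf_{B'}u$,
whenever $B$ and $B'$ are balls of radius $r$ with centres at most $Lr$ apart,
and $u$ is nonnegative on $Z$ and a solution in $2B\cup2B'$.

\begin{thm}\label{thm-main}
Let $Z$ be complete and uniformly perfect, and let $\nu$ be doubling. For
$1<p<\infty$, $\theta>0$ and $J$ as above, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Cp(\theta,p)$ holds.
\item[\rm(b)] $\Cp(\theta+\eps,p)$ holds for some $\eps>0$.
\item[\rm(c)] There is an energy-preserving deformation with $\that<1$.
\item[\rm(d)] The Harnack inequality on disconnected sets holds for
\eqref{eq-PDE}.
\end{itemize}
In {\rm(c)}, the space $(Z,\dhat)$ can be taken to be a closed subset of some
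$\R^N$.
\end{thm}

No connectedness, self-similarity or Poincar\'e inequality is assumed. On the
Sierpi\'nski carpet, the four conditions hold whenever some nonconstant function
has finite energy, see Remark~\ref{rmk-carpet}.

Our second theorem describes all energy-preserving deformations. Let $\theta_*$
be the infimum of their exponents $\that$. By snowflaking, every
$\that>\theta_*$ occurs. Balls with respect to $\dhat$ are denoted by $\Bhat$.

\begin{thm}\label{thm-inf}
Assume that the conditions in Theorem~\ref{thm-main} hold.
\begin{itemize}
\item[\rm(a)] A deformation is energy-preserving if and only if
\begin{equation}\label{eq-gauge}
\frac{\mu(\Bhat(x,\dhat(x,y)))}{\dhat(x,y)^{\that p}}\simeq
\frac{\nu(B(x,d(x,y)))}{d(x,y)^{\theta p}}\quad\text{for all }x\ne y.
\end{equation}
\item[\rm(b)] For $1\le q<\infty$, we have $p\theta_*<q$ if and only if
$\Cp(\theta p/q,q)$ holds.
\item[\rm(c)] Either $\theta_*=0$ or $1/p\le\theta_*<1$. On $\R^n$ with
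$0<\theta<1$, we have $\theta_*=\theta$ if $\theta p\ge1$, and $\theta_*=0$ if
$\theta p<1$.
\end{itemize}
\end{thm}

The Besov space $B^\theta_p(Z)$ consists of the $L^p$-functions of finite
energy. Theorem~\ref{thm-main} extends the trace theorem of~\cite{BBS} to
$\theta\ge1$.

\begin{cor}\label{cor-trace}
Assume that $Z$ is compact and that the conditions in Theorem~\ref{thm-main}
hold. Then the identity map on continuous functions extends to an isomorphism
of $B^\theta_p(Z)$ onto the trace space of $N^{1,p}(X)$. Here $X$ is a uniform
space with a doubling measure and a $1$-Poincar\'e inequality, whose boundary is
quasisymmetrically equivalent to $Z$.
\end{cor}

The closest earlier result is due to Kajino--Murugan~\cite{KM}. They showed that
a symmetric diffusion satisfying the elliptic Harnack inequality can be given
any walk dimension greater than $2$ by a quasisymmetric change of metric and a
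time change, and that the value $2$ need not be attained. Theorems~\ref{thm-main}
and~\ref{thm-inf} are the nonlocal and nonlinear counterpart, with $\theta p$ as
the walk dimension. Here the infimum lies strictly below $p$, and it depends on
the energy.

If $\nu$ is Ahlfors $Q$-regular and $\theta p=Q$, then \eqref{eq-gauge} says
that $\mu$ is Ahlfors $\that p$-regular. Thus $p\theta_*$ generalizes the
Ahlfors regular conformal dimension. In this special case, the invariance of the
energy is due to Bourdon--Pajot~\cite{BP}. Metrics of lower dimension were built
from modulus bounds by Keith--Laakso~\cite{KL}, Carrasco Piaggio~\cite{CP} and
Kigami~\cite{Kig}, and the link with Besov spaces on self-similar spaces appears
in Bourdon--Kleiner~\cite{BK}. The gap in Theorem~\ref{thm-inf}\,(c) corresponds
to a theorem of Tyson~\cite{Ty}.

For $p=2$, heat kernel bounds for arbitrary $\theta$ were characterized through
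cutoff Sobolev type inequalities by Chen--Kumagai--Wang~\cite{CKW} and
Grigor'yan--Hu--Hu~\cite{GHH}. Building on Eriksson-Bique~\cite{EB},
Murugan~\cite{Mur} recently showed that the capacity bound suffices.
Yang~\cite{Yang} studied nonlocal cutoff Sobolev inequalities for general $p$
and the passage to smaller $\theta$. Part~(b) of Theorem~\ref{thm-main} goes in
the opposite direction, in the spirit of Keith--Zhong~\cite{KZ}. It shows that
the exponents $\theta$ satisfying $\Cp(\theta,p)$ form an open interval. For
$\theta<1$, see Di Castro--Kuusi--Palatucci~\cite{DKP} and Cozzi~\cite{Coz} for
the Harnack inequality on $\R^n$, and Schleef~\cite{Sch} for H\"older
regularity on doubling spaces.

As in \cite{CP}, \cite{KM} and \cite{KL}, we build the deformation one scale at
a time from functions with small discrete energy. Here such functions exist
because \eqref{eq-Besov} is a sum over all scales, so that some scale
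contributes very little. In place of a mass redistribution of Vol'berg--Konyagin
type~\cite{VK}, we obtain $\mu$ as the law of the limit of a Markov chain with
heavy tails. A subdivision scheme then shows that the distance prescribed by
\eqref{eq-gauge} is comparable to a metric.

Section~\ref{sect-prelim} fixes the notation, and Section~\ref{sect-gauge}
relates \eqref{eq-gauge} to the energy. The measure is constructed in
Section~\ref{sect-measure} and the metric in Section~\ref{sect-metric}.
Section~\ref{sect-Harnack} treats the Harnack inequality, and
Section~\ref{sect-proofs} completes the proofs of the results above.

\section{Preliminaries}\label{sect-prelim}

\emph{From now on, $(Z,d)$ is a complete uniformly perfect metric space with at
least two points, $\nu$ is a doubling measure on $Z$, and $\s>0$ is fixed.}

\subsection{The space}

Balls are open, and $\lambda B(x,r)=B(x,\lambda r)$. The notation $a\lesssim b$
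means $a\le Cb$ with $C$ independent of the points, radii and functions
involved, and $a\simeq b$ means $a\lesssim b\lesssim a$.

Uniform perfectness means that for some $\kappa>1$, the set
$B(x,\kappa r)\setminus B(x,r)$ is nonempty whenever $B(x,r)\ne Z$. Since $\nu$
is doubling, $Z$ is proper, and there is $s>0$ such that
$\nu(B(x,R))\lesssim(R/r)^s\nu(B(x,r))$ for $r\le R$. An \emph{$r$-net} is a
maximal set of points with mutual distances at least $r$. It has
$\lesssim(R/r)^s$ points in any ball of radius $R\ge r$, and the balls of radius
$r$ centred at its points cover $Z$.

A metric $\dhat$ is \emph{quasisymmetrically equivalent} to $d$ if
\[
\frac{\dhat(x,y)}{\dhat(x,z)}\le\eta\biggl(\frac{d(x,y)}{d(x,z)}\biggr),
\quad x\ne z,
\]
for some homeomorphism $\eta$ of $[0,\infty)$. By uniform perfectness we may
take $\eta(t)=C\max\{t^a,t^{1/a}\}$ with $a>0$, see
Heinonen~\cite[Theorem~11.3]{Hei}. Such a change of metric preserves
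completeness, uniform perfectness and the class of doubling measures. Moreover,
$B(x,d(x,y))$ and $\Bhat(x,\dhat(x,y))$ have comparable mass for every doubling
measure.

\subsection{Energies and cutoffs}

For $B=B(x,r)$ and $y\ne x$ let
\[
w(B)=w(x,r)=\frac{\nu(B)}{r^\s},\quad w_{xy}=w(x,d(x,y)),\quad
k(x,y)=\frac{d(x,y)^{-\s}}{\nu(B(x,d(x,y)))}.
\]
We call $w$ the \emph{gauge}. Note that $k(x,y)\simeq k(y,x)$. Write
$\Delta u=u(x)-u(y)$ and, for $1\le q<\infty$,
\[
E_q(u)=\iint|\Delta u|^qk\,d\nu\,d\nu,\qquad
I_q(u,t)=\frac1{t^\s}\int_Z\fint_{B(x,t)}|\Delta u|^q\,d\nu(y)\,d\nu(x).
\]
Thus $E_p$ is the energy \eqref{eq-Besov} when $\s=\theta p$. Summing geometric
series gives, for all $t>0$,
\begin{equation}\label{eq-basic}
E_q(u)\simeq\sum_{j\in\mathbf Z}I_q(u,2^jt)\quad\text{and}\quad
\int_{Z\setminus B(x,t)}k(x,y)\,d\nu(y)\lesssim t^{-\s}.
\end{equation}
We abbreviate $\Cp(\s/q,q)$ to $\Cp_q$. It says that every ball $B$ has a cutoff
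with $E_q(\chi)\lesssim w(B)$.

\begin{lem}\label{lem-pou}
Let $V$ be a $t$-net. For $v\in V$, let $\chi_v$ be a cutoff for $B(v,t)$ and
$c_v\in\R$. Put $F=\sum_vc_v\chi_v/\sum_v\chi_v$. Then for $x,y\in B(z,t)$,
\begin{equation}\label{eq-pou}
|F(x)-F(y)|\le\max_{v,v'\in V\cap B(z,3t)}|c_v-c_{v'}|
\sum_{v\in V\cap B(z,3t)}|\chi_v(x)-\chi_v(y)|.
\end{equation}
If $E_q(\chi_v)\lesssim w(v,t)$ and $c_v=\fint_{B(v,t)}f\,d\nu$ for all $v$, then
\begin{equation}\label{eq-conv}
\iint_{d(x,y)<t}|\Delta F|^qk\,d\nu\,d\nu+\frac1{t^\s}\int_Z|F-f|^q\,d\nu
\lesssim I_q(f,14t).
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_v\chi_v\ge1$ and
\[
(F(x)-F(y))\sum_v\chi_v(x)=\sum_v(c_v-F(y))(\chi_v(x)-\chi_v(y)),
\]
which gives \eqref{eq-pou}. Hence, by Jensen's inequality, both terms on the
left in \eqref{eq-conv} are at most a constant times
\[
\sum_vw(v,t)\fint_{B(v,7t)}\fint_{B(v,7t)}|\Delta f|^q\,d\nu\,d\nu
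\lesssim I_q(f,14t).\qedhere
\]
\end{proof}

\subsection{Solutions}

Let $1<p<\infty$, let $J\simeq k$ be symmetric and measurable, and let
$\Omega\subset Z$ be open. A bounded measurable function $u$ on $Z$ is a
\emph{subsolution} in $\Omega$ if $|\Delta u|^pk$ is integrable over $K\times Z$
for every compact $K\subset\Omega$, and
\[
\iint|\Delta u|^{p-2}\Delta u\,\Delta\psi\,J\,d\nu\,d\nu\le0
\]
for all bounded $\psi\ge0$ with $E_p(\psi)<\infty$ and compact support in
$\Omega$. It is a \emph{solution} if both $u$ and $-u$ are subsolutions.

\section{Gauge-preserving deformations}\label{sect-gauge}

\emph{In this section, $\dhat$ is quasisymmetrically equivalent to $d$, the
measure $\mu$ is doubling, and $\shat>0$.}

\medskip

Define $\what_{xy}$ and $\Ehat_q$ as above, using $(\dhat,\mu,\shat)$ in place
of $(d,\nu,\s)$. The deformation is \emph{gauge-preserving} if
$\what_{xy}\simeq w_{xy}$ for all $x\ne y$. For $\s=\theta p$ and
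$\shat=\that p$ this is \eqref{eq-gauge}. An equivalent formulation is
\begin{equation}\label{eq-rho}
\dhat(x,y)^\shat\simeq\rho(x,d(x,y)),\quad\text{where }
\rho(x,r)=\frac{\mu(B(x,r))}{w(x,r)}.
\end{equation}
In that case there is $\alpha_0>0$ such that
\begin{equation}\label{eq-rev}
\rho(x,r)\lesssim(r/R)^{\alpha_0}\rho(x,R)\quad\text{for }0<r\le R.
\end{equation}
For radii below $\frac12\diam Z$ this follows from uniform perfectness and the
power form of $\eta$. For larger radii, $\rho(x,R)\simeq R^\s\mu(Z)/\nu(Z)$.

\begin{prop}\label{prop-inv}
If the deformation is gauge-preserving and $1\le q<\infty$, then
$\Ehat_q(u)\simeq E_q(u)$ for all continuous $u$. If $Z$ is compact, then also
\[
\Ehat_q(u)+\|u\|^q_{L^q(\mu)}\simeq E_q(u)+\|u\|^q_{L^q(\nu)}.
\]
\end{prop}

\begin{proof}
Let $(\mu_1,\mu_2)$ be $(\mu,\nu)$ or $(\nu,\mu)$, and let
$\rho_i(x,r)=\mu_i(B(x,r))/w(x,r)$. Both $\rho_1$ and $\rho_2$ satisfy
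\eqref{eq-rev}, one of them being $r^\s$. By \eqref{eq-rho}, the energy
belonging to $\mu_i$ is therefore comparable to
\[
S_i=\sum_{j\in\mathbf Z}\int_Z\fint_{B(x,2^j)}|\Delta u|^q\,d\mu_i(y)\,
\frac{d\mu_i(x)}{\rho_i(x,2^j)}.
\]
It suffices to prove that $S_1\lesssim S_2$. Put
\[
u_j(x)=\fint_{B(x,2^j)}u\,d\mu_2,\qquad
g_j(x)^q=\fint_{B(x,2^{j+1})}\fint_{B(x,2^{j+1})}|\Delta u|^q\,d\mu_2\,d\mu_2,
\]
and $G_j=\sum_{i\le j}g_i$. By continuity and telescoping,
$|u-u_j|\lesssim G_j$ everywhere. Also $|u_j(x)-u_j(y)|\lesssim g_j(x)$ if
$d(x,y)<2^j$. For such pairs we thus have $|\Delta u|\lesssim G_j(x)+G_j(y)$,
and so
\begin{equation}\label{eq-Hardy}
S_1\lesssim\sum_j\int_Z\frac{G_j(x)^q}{\rho_1(x,2^j)}\,d\mu_1(x)
\lesssim\sum_j\int_Z\frac{g_j(x)^qw(x,2^j)}{\mu_1(B(x,2^j))}\,d\mu_1(x).
\end{equation}
The second step uses \eqref{eq-rev} and Young's inequality for sequences. By
Fubini's theorem and doubling, the last integral is at most a constant times
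\[
\iint_{d(y,z)<2^{j+2}}|u(y)-u(z)|^q\frac{w(y,2^j)}{\mu_2(B(y,2^j))^2}
\,d\mu_2(y)\,d\mu_2(z).
\]
Summing over $j$ gives $S_1\lesssim S_2$.

If $Z$ is compact and $2^j>\diam Z$, then $u_j$ is the $\mu_2$-mean of $u$ over
$Z$. The $j$th term in \eqref{eq-Hardy} then shows that
$\|u-u_j\|^q_{L^q(\mu_1)}\lesssim S_2$, which proves the last claim.
\end{proof}

\begin{prop}\label{prop-nec}
If $\shat<p$ and $\Ehat_p(u)\simeq E_p(u)$ for all continuous $u$, then the
deformation is gauge-preserving.
\end{prop}

\begin{proof}
Fix $x_0\ne y_0$. Let $r=\dhat(x_0,y_0)$ and
$\varphi=(1-2\dhat(\,\cdot\,,x_0)/r)_+$. The pairs in
$\Bhat(x_0,r/4)\times\Bhat(y_0,r/4)$ show that $E_p(\varphi)\gtrsim w_{x_0y_0}$
and $\Ehat_p(\varphi)\gtrsim\what_{x_0y_0}$. Since $\varphi$ is
$2/r$-Lipschitz and $\shat<p$, also $\Ehat_p(\varphi)\lesssim\what_{x_0y_0}$.
Hence $w_{xy}\lesssim\what_{xy}$ for all $x\ne y$.

Using this, we see that the pairs with $t/2\le\dhat(x,y)<t$, where $t\le r/2$,
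contribute to $E_p(\varphi)$ at most a constant times
\[
\Bigl(\frac tr\Bigr)^p\frac1{t^\shat}\int_{\Bhat(x_0,r)}
\frac{\mu(\Bhat(x,t))}{\nu(\Bhat(x,t))}\,d\nu(x)
\lesssim\Bigl(\frac tr\Bigr)^{p-\shat}\what_{x_0y_0}.
\]
Let $0<\lambda<\frac12$. If $\varphi(x)\ne0$ and $\dhat(x,y)\ge\lambda r$, then
$d(x,y)\ge c_\lambda d(x_0,y_0)$ by quasisymmetry. By \eqref{eq-basic}, such
pairs contribute at most $C_\lambda w_{x_0y_0}$. Thus
\[
\what_{x_0y_0}\lesssim E_p(\varphi)\lesssim
\lambda^{p-\shat}\what_{x_0y_0}+C_\lambda w_{x_0y_0},
\]
and choosing $\lambda$ small concludes the proof.
\end{proof}

Lipschitz functions for $\dhat$ are good cutoffs for the original energy. Write
\[
\Gamma_q\chi(x)=\int_Z|\chi(x)-\chi(y)|^qk(x,y)\,d\nu(y).
\]

\begin{lem}\label{lem-Morrey}
Assume that the deformation is gauge-preserving, $q\ge1$ and $\shat<q$. Then
there is $\alpha>0$ such that every ball $B=B(z,r)$ has a continuous cutoff
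$\chi$ with $E_q(\chi)\lesssim w(B)$ and
\begin{equation}\label{eq-Morrey}
\int_{B(y,\tau)}\Gamma_q\chi\,d\nu\lesssim(\tau/r)^\alpha w(y,\tau)
\quad\text{for }y\in Z\text{ and }0<\tau\le2r.
\end{equation}
Moreover, $\Cp((\s+\alpha)/q,q)$ holds.
\end{lem}

\begin{proof}
If $2B=Z$, take $\chi=1$. Otherwise, by \eqref{eq-rho} and \eqref{eq-rev}, the
$\dhat$-distance between $B$ and $Z\setminus2B$ is
$\gtrsim\rho(z,r)^{1/\shat}$. So there is a cutoff $\chi$ whose
$\dhat$-Lipschitz constant is $\lesssim\rho(z,r)^{-1/\shat}$.

Choose $0<\alpha<\s$ with $2\alpha\le\alpha_0(q/\shat-1)$. If $d(x,y)<t\le r$
and $\chi(x)\ne\chi(y)$, then $x\in3B$ and hence
\[
|\Delta\chi|^q\lesssim\biggl(\frac{\rho(x,t)}{\rho(x,r)}\biggr)^{q/\shat}
\lesssim\Bigl(\frac tr\Bigr)^{2\alpha}\frac{\rho(x,t)}{\rho(x,r)}.
\]
Together with \eqref{eq-basic}, this gives
\begin{equation}\label{eq-Gamma}
\int_Z|\Delta\chi|^q\biggl(1+\frac{r^\alpha}{d(x,y)^\alpha}\biggr)k(x,y)\,d\nu(y)
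\lesssim\sum_t\Bigl(\frac tr\Bigr)^{\alpha}\frac{\rho(x,t)}{t^\s\rho(x,r)},
\end{equation}
where $t$ runs over $r,r/2,r/4,\dots$.

We integrate over $x\in B(y,\tau)$, where $\rho(x,r)\simeq\rho(y,r)$. For
$t\le\tau$, Fubini's theorem gives
\[
\int_{B(y,\tau)}\frac{\rho(x,t)}{t^\s}\,d\nu(x)
=\int_{B(y,\tau)}\frac{\mu(B(x,t))}{\nu(B(x,t))}\,d\nu(x)
\lesssim\mu(B(y,2\tau))\lesssim\rho(y,r)w(y,\tau).
\]
For $t>\tau$ we use $\rho(x,t)\lesssim\rho(x,r)$ and $\alpha<\s$. Both parts of
the sum are then $\lesssim(\tau/r)^\alpha w(y,\tau)$, which proves
\eqref{eq-Morrey}. Taking $B(y,\tau)=2B$, the two terms on the left in
\eqref{eq-Gamma} give the two energy bounds.
\end{proof}

\section{Construction of the measure}\label{sect-measure}

\emph{In this section and the next, $0<\de\le\frac1{10}$, $r_l=\de^l$, and $V_l$
is an $r_l$-net for each $l\in\mathbf Z$.}

\medskip

The following result glues prescribed local distributions of mass into one
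doubling measure. It is essential that the constants in \eqref{eq-growth} do not
depend on~$\de$.

\begin{prop}\label{prop-measure}
Let $M\ge1$, and let $\de$ be small enough, depending only on the doubling
constant of $\nu$. For $l\in\mathbf Z$ and $v\in V_l$, let $\gamma_{l,v}$ be a
probability measure on $B(v,3r_l)$ of the form
\[
d\gamma_{l,v}=\frac{h_{l,v}\,d\nu}{\nu(B(v,3r_l))},\quad\text{where }
\tfrac12\le h_{l,v}\le M.
\]
Then there is a doubling measure $\mu$ such that for all $x\in Z$,
$l\in\mathbf Z$ and $v\in V_l$,
\begin{equation}\label{eq-growth}
\gamma_{l,v}(B(x,r_{l+1}))\lesssim\frac{\mu(B(x,r_{l+1}))}{\mu(B(x,r_l))}
\lesssim M\,\frac{\nu(B(x,r_{l+1}))}{\nu(B(x,r_l))}.
\end{equation}
The constants in \eqref{eq-growth} depend only on the doubling constant of
$\nu$.
\end{prop}

\begin{proof}
Let $K=s+2$ and $P_l(x,y)=(1+d(x,y)/r_l)^{-K}$. Counting net points in dyadic
annuli gives, for $j\ge l$,
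\begin{equation}\label{eq-sums}
\sum_{v\in V_l}P_l(x,v)\simeq1,\quad
\sum_{v\in V_l}P_l(x,v)d(x,v)\lesssim r_l,\quad
\sum_{v\in V_j}P_l(x,v)\lesssim\de^{-(j-l)s}.
\end{equation}
Define transition probabilities by
\[
T_l(y,\,\cdot\,)=\frac{\sum_{v\in V_l}P_l(y,v)\gamma_{l,v}}
{\sum_{v\in V_l}P_l(y,v)}.
\]
Fix $b\in Z$ and $n\ge0$. Let $(X_l)_{l\ge-n}$ be the Markov chain with
$X_{-n}=b$ in which $X_{l+1}$ has conditional law $T_l(X_l,\cdot\,)$. By
\eqref{eq-sums}, $\Ex[d(X_l,X_{l+1})\mid X_l]\lesssim r_l$. As $Z$ is complete,
$X_l$ converges almost surely to some $X_\infty$, and
\begin{equation}\label{eq-displ}
\Ex[d(X_l,X_\infty)\mid X_l]\lesssim r_l.
\end{equation}
Let $\mu_n$ be the law of $X_\infty$. For $l\ge-n$ put
$m_l(x)=\Ex P_l(x,X_l)>0$, and note that $m_l(x)\simeq m_l(y)$ when
$d(x,y)\le4r_l$.

\medskip
{\bf Step 1:} \emph{For $j\ge l$ we have}
\begin{equation}\label{eq-super}
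\int_ZP_l(x,y')\,T_j(y,dy')\le(1+C\de^{j-l})P_l(x,y).
\end{equation}
If $y'\in B(v,3r_j)$, then $P_l(x,y')\le(1+C\de^{j-l})P_l(x,v)$. So it is enough
to estimate the mean of $P_l(x,v)$ over $v\in V_j$ with weights $P_j(y,v)$.

Let $R=r_l+d(x,y)$, so that $P_l(x,y)=(r_l/R)^K$. If $d(y,v)\le R/2$, then
\[
P_l(x,v)\le(1+Cd(y,v)/r_l)P_l(x,y).
\]
By \eqref{eq-sums}, these $v$ contribute at most $(1+C\de^{j-l})P_l(x,y)$. For
the remaining $v$ we have $P_j(y,v)\le(2r_j/R)^K$. Their contribution is
therefore $\lesssim\de^{(j-l)(K-s)}P_l(x,y)$, again by \eqref{eq-sums}. This
proves \eqref{eq-super}.

\medskip
{\bf Step 2:} \emph{We have}
\begin{equation}\label{eq-mass}
\mu_n(B(x,r_l/2))\simeq\mu_n(B(x,r_l))\simeq m_l(x).
\end{equation}
Iterating \eqref{eq-super} gives
$\mu_n(B(x,r_l))\lesssim\Ex P_l(x,X_\infty)\lesssim m_l(x)$. Conversely, if
$v\in V_l$ and $d(x,v)\le4r_l$, then for every Borel set $A$,
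\begin{equation}\label{eq-hit}
\mathbf P(X_{l+1}\in A)\gtrsim m_l(v)\gamma_{l,v}(A)\simeq m_l(x)\gamma_{l,v}(A).
\end{equation}
Take $v$ with $d(x,v)<r_l$ and $A=B(x,r_l/4)$, so that
$\gamma_{l,v}(A)\gtrsim1$. Given $X_{l+1}$, the event
$d(X_{l+1},X_\infty)<r_l/4$ has probability at least $1-C\de\ge\frac12$, by
\eqref{eq-displ}. Hence $\mu_n(B(x,r_l/2))\gtrsim m_l(x)$.

\medskip
{\bf Step 3:} \emph{$\mu_n$ satisfies \eqref{eq-growth} for $l\ge-n$.}
For the first inequality we may assume that $d(x,v)\le4r_l$. It then follows
from \eqref{eq-mass} and \eqref{eq-hit}, because
$m_{l+1}(x)\gtrsim\mathbf P(X_{l+1}\in B(x,r_{l+1}))$.

For the second inequality, note that on $B(x,r_l)$ the law of $X_{l+1}$ has
$\nu$-density $\lesssim Mm_l(x)/\nu(B(x,r_l))$. Outside this ball,
$P_{l+1}(x,\cdot\,)\lesssim\de^KP_l(x,\cdot\,)$. Since
$\int_Z P_{l+1}(x,\cdot\,)\,d\nu\lesssim\nu(B(x,r_{l+1}))$, we get from
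\eqref{eq-super} with $j=l$ that
\[
m_{l+1}(x)\lesssim\biggl(M\,\frac{\nu(B(x,r_{l+1}))}{\nu(B(x,r_l))}+\de^K\biggr)m_l(x).
\]
The term $\de^K$ can be dropped, as the quotient is $\gtrsim\de^s$.

\medskip
{\bf Step 4:} \emph{Passage to the limit.}
The first inequality in \eqref{eq-growth}, with $d(x,v)<r_l$, gives
\begin{equation}\label{eq-dbl}
\mu_n(B(x,r_{l+1}))\gtrsim\de^s\mu_n(B(x,r_l)).
\end{equation}
Normalize $\mu_n$ so that $\mu_n(B(b,1))=1$. By \eqref{eq-dbl}, the masses of
each fixed ball stay bounded as $n\to\infty$, so a subsequence converges vaguely
to a measure $\mu$. Along it, by \eqref{eq-mass},
\[
\mu(B(x,r_l))\le\liminf_{n\to\infty}\mu_n(B(x,r_l))
\le\limsup_{n\to\infty}\mu_n(B(x,r_l))\lesssim\mu(B(x,r_l)).
\]
Thus $\mu$ is nonzero and satisfies \eqref{eq-growth} and \eqref{eq-dbl} for all
$l$. In particular, it is doubling.
\end{proof}

\section{Construction of the metric}\label{sect-metric}

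\emph{In this section $q>0$. We assume $\Cp_q$ if $q\ge1$, and $\Cp_1$ if $q<1$.}

\begin{thm}\label{thm-metric}
There is a gauge-preserving deformation with $\shat<q$.
\end{thm}

We first find cutoffs which have very little energy at one prescribed scale. All
oscillations in this section are pointwise.

\begin{lem}\label{lem-onestep}
Let $0<\eps,\beta<1$. For all sufficiently small $\lambda>0$, every ball
$B=B(z,r)$ has a cutoff $\varphi$ for which $g(x)=\osc_{B(x,\lambda r)}\varphi$
satisfies
\[
g\le\beta\quad\text{and}\quad\int_Zg^q\,d\nu\le\eps\lambda^\s\nu(B).
\]
\end{lem}

\begin{proof}
The function $g$ is lower semicontinuous, and hence measurable.

{\bf Case 1:} $q\ge1$. Let $N\ge1/\beta$ be an integer and $h=r/(20N)$. For
$i=1,\dots,N$, cover $B(z,r+10ih)$ by $\lesssim N^s$ balls of radius $h$ centred
in it, and let $f_i$ be the maximum of their cutoffs from $\Cp_q$. Then $f_i=1$
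on $B(z,r+10ih)$ and $f_i=0$ outside $B(z,r+(10i+2)h)$.

The mean $f=N^{-1}\sum_if_i$ equals $1$ on $B(z,r+10h)$, vanishes outside
$B(z,2r-8h)$, and satisfies $E_q(f)\le C_Nw(B)$. On a ball of radius $4h$ at
most one $f_i$ is nonconstant, so $f$ oscillates by at most $\beta$ there.

Let $n\ge1$. By \eqref{eq-basic}, one of the numbers $t=2^{-j}h/4$,
$j=1,\dots,n$, satisfies
\[
I_q(f,14t)\lesssim C_Nw(B)/n.
\]
This scale depends on $B$. To reach a scale which does not, let $F$ be the
function in \eqref{eq-conv}, formed from $f$ with cutoffs from $\Cp_q$. For any
$\lambda$ with $4\lambda r\le2^{-n}h/4$, put
\[
\varphi(x)=\fint_{B(x,\lambda r)}F\,d\nu.
\]
Then $\varphi(x)$ is a weighted mean of $f$ over $B(x,h)$. Hence $\varphi$ is a
cutoff for $B$, and $g\le\beta$. Moreover,
\[
g(x)^q\lesssim\fint_{B(x,2\lambda r)}\fint_{B(x,2\lambda r)}|\Delta F|^q\,d\nu\,d\nu.
\]
As $4\lambda r\le t$, it follows from \eqref{eq-conv} that
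\[
\frac1{(\lambda r)^\s}\int_Zg^q\,d\nu\lesssim I_q(F,4\lambda r)
\lesssim I_q(f,14t)\lesssim\frac{C_N}n\,w(B).
\]
It remains to choose $n$ large.

{\bf Case 2:} $q<1$. Let $N\ge2/\beta$ be an integer. Take $\varphi$ and $g$
from Case~1, with exponent $1$ and with $\eps/N$ and $\beta/2$ in place of
$\eps$ and $\beta$. For $0<\tau<1$, the function
$\varphi_\tau=\lfloor N\varphi+\tau\rfloor/N$ is a cutoff for $B$, and its
oscillation on $B(x,\lambda r)$ is at most $\beta$.

This oscillation vanishes unless the closed interval spanned by the values of
$N\varphi+\tau$ on that ball contains an integer. For fixed $x$, this happens
for a set of $\tau$ of measure at most $Ng(x)$. By Fubini's theorem, there is
$\tau$ for which it happens only on a set of $\nu$-measure at most
$N\int_Zg\,d\nu\le\eps\lambda^\s\nu(B)$. This $\varphi_\tau$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-metric}]
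{\bf Step 1:} \emph{The measure.} Let $0<\eps<1$. By Lemma~\ref{lem-onestep}
with $\lambda=10\de$, for all small $\de$ there are cutoffs $\varphi_{l,v}$ for
$B(v,r_l)$, $v\in V_l$, such that
$g_{l,v}(x)=\osc_{B(x,10r_{l+1})}\varphi_{l,v}$ satisfies
\[
g_{l,v}^q\le\eps^2\quad\text{and}\quad
\int_Zg_{l,v}^q\,d\nu\le\tfrac12\eps\de^\s\nu(B(v,r_l)).
\]
Fix such a $\de$, so small that $\de^\s\le\eps$ and
Proposition~\ref{prop-measure} applies. Note that $g_{l,v}=0$ outside
$B(v,3r_l)$. We use the proposition with
\[
h_{l,v}=\frac{g_{l,v}^q}{\eps\de^\s}+c_{l,v}\quad\text{and}\quad M=2\eps\de^{-\s},
\]
where $c_{l,v}\in[\frac12,1]$ makes $\gamma_{l,v}$ a probability measure.

Let $\mu$ be the resulting measure, define $\rho$ as in \eqref{eq-rho}, and put
$\rho_l(x)=\rho(x,r_l)$. On $B(x,r_{l+1})$, the function $g_{l,v}$ is at least
the oscillation of $\varphi_{l,v}$ on $B(x,9r_{l+1})$. Hence \eqref{eq-growth}
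yields
\begin{equation}\label{eq-ratio}
c\de^\s\le\frac{\rho_{l+1}(x)}{\rho_l(x)}\le C\eps\quad\text{and}\quad
\Bigl(\osc_{B(x,9r_{l+1})}\varphi_{l,v}\Bigr)^q
\le C\eps\,\frac{\rho_{l+1}(x)}{\rho_l(x)}
\end{equation}
for all $x$, $l$ and $v\in V_l$, with $c$ and $C$ independent of $\eps$ and
$\de$.

\medskip
{\bf Step 2:} \emph{Subdivision.} For $f:Z\to\R$ let
\[
S_lf=\frac{\sum_{v\in V_l}f(v)\varphi_{l,v}}{\sum_{v\in V_l}\varphi_{l,v}}.
\]
By \eqref{eq-pou} and \eqref{eq-ratio},
\[
\osc_{B(x,9r_{l+1})}S_lf\le C'\eps^{1/q}
\biggl(\frac{\rho_{l+1}(x)}{\rho_l(x)}\biggr)^{1/q}\osc_{B(x,9r_l)}f,
\]
where $C'$ is also independent of $\eps$ and $\de$.

We now fix $\eps$ so that $C\eps\le\frac12$ and $C'\eps^{1/q}\le\frac12$. From
here on, constants may depend on $\eps$ and $\de$. Since $\mu$ is doubling and
$\rho_{l+1}\le\frac12\rho_l$, the function $\rho$ satisfies \eqref{eq-rev}.
Choose $0<\shat<q$ so close to $q$ that $(c\de^\s)^{1/\shat-1/q}\ge\frac12$.
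Then
\begin{equation}\label{eq-subdiv}
\osc_{B(x,9r_{l+1})}S_lf\le
\biggl(\frac{\rho_{l+1}(x)}{\rho_l(x)}\biggr)^{1/\shat}\osc_{B(x,9r_l)}f.
\end{equation}

Given $z\in Z$ and $n\in\mathbf Z$, let $f_n=1_{B(z,3r_n)}$ and
$f_{l+1}=S_lf_l$ for $l\ge n$. By \eqref{eq-subdiv}, the oscillation of $f_l$ on
$B(x,9r_l)$ is at most $(\rho_l(x)/\rho_n(x))^{1/\shat}$. For $j\ge l$, the
number $f_j(y)$ is a convex combination of values of $f_l$ in $B(y,3r_l)$,
because $2r_l+2r_{l+1}+\dots<3r_l$. Hence $f_l$ converges uniformly to a
function $f:Z\to[0,1]$ with $f(z)=1$, $f=0$ outside $B(z,6r_n)$, and
\begin{equation}\label{eq-f}
\osc_{B(x,6r_l)}f\le\biggl(\frac{\rho_l(x)}{\rho_n(x)}\biggr)^{1/\shat}
\quad\text{for }x\in Z\text{ and }l\ge n.
\end{equation}

\medskip
{\bf Step 3:} \emph{The metric.} Let $D(x,x)=0$ and, for $x\ne y$,
\[
D(x,y)=\rho(x,d(x,y))^{1/\shat}+\rho(y,d(x,y))^{1/\shat}.
\]
The two terms are comparable. Define
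\[
\dhat(x,y)=\inf\sum_{i=1}^mD(x_{i-1},x_i),
\]
where $x=x_0,\dots,x_m=y$ ranges over all finite chains. Then $\dhat\le D$.

For the reverse inequality, let $z\ne z'$. Choose $n$ with
$6r_n\le d(z,z')<6r_{n-1}$, and let $f$ be as in Step~2. We claim that
\[
\rho_n(z)^{1/\shat}|f(x)-f(y)|\lesssim D(x,y)\quad\text{for all }x,y\in Z.
\]
By symmetry we may assume that $x\in B(z,6r_n)$, so that
$\rho_n(x)\simeq\rho_n(z)$. The claim then follows from \eqref{eq-f} if
$d(x,y)<r_n$, and from \eqref{eq-rev} otherwise. Summing it along any chain from
$z$ to $z'$ gives
\[
\dhat(z,z')\gtrsim\rho_n(z)^{1/\shat}\simeq D(z,z').
\]
So $\dhat$ is a metric and satisfies \eqref{eq-rho}. By \eqref{eq-rev} and the
doubling of $\mu$ and $\nu$, there are $a,a'>0$ such that
$\rho(x,tr)\lesssim\max\{t^a,t^{a'}\}\rho(x,r)$ for all $t,r>0$. Hence $\dhat$
is quasisymmetrically equivalent to $d$.
\end{proof}

\section{The Harnack inequality}\label{sect-Harnack}

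\emph{In this section, $1<p<\infty$ and $J\simeq k$ is symmetric and
measurable.}

\medskip

For $B=B(z,r)$ let
\[
T(u,B)=\biggl(\int_Z\Bigl(\frac r{r+d(y,z)}\Bigr)^\s
\frac{|u(y)|^{p-1}\,d\nu(y)}{\nu(B(z,r+d(y,z)))}\biggr)^{1/(p-1)}.
\]
Then $T(1,B)\simeq1$. Balls of comparable radii, at a distance bounded by a
multiple of the radius, give comparable values of $T$. The next theorem
therefore implies the Harnack inequality on disconnected sets.

\begin{thm}\label{thm-Harnack}
Assume $\Cp_p$. If $u\ge0$ is a solution in $2B$, then $u\simeq T(u,B)$ a.e.\
in~$B$.
\end{thm}

By Theorem~\ref{thm-metric}, we may use the cutoffs from Lemma~\ref{lem-Morrey}
with $q=p$. With these, the proof follows the De Giorgi method as in \cite{Coz}
and \cite{DKP}. For local energies, bounds like \eqref{eq-Morrey} were used for
the same purpose by Anttila~\cite{Ant}.

Let $v$ be a subsolution, $f=(v-t)_+$ and $0\le\chi\le1$. We need the standard
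pointwise inequalities
\begin{align}
|\Delta v|^{p-2}\Delta v\,\Delta(\chi^pf)
&\ge|\Delta f|^{p-2}\Delta f\,\Delta(\chi^pf)\nonumber\\
&\ge c|\Delta(\chi f)|^p-C\max\{f(x),f(y)\}^p|\Delta\chi|^p,\label{eq-point}
\end{align}
the second of which is a consequence of Young's inequality.

\begin{lem}\label{lem-DG}
Assume $\Cp_p$. There is $\eps_0>0$ such that if $v$ is a subsolution in $4B$,
$v\le1$ a.e.\ in $4B$ and $T(v_+,B)\le\eps_0$, then $v\le\frac12$ a.e.\ in $B$.
\end{lem}

\begin{proof}
Let $B=B(z,r)$. We begin with an interpolation inequality. Suppose that
$\Gamma\ge0$ and $\int_{B(y,t)}\Gamma\,d\nu\le A(t/r)^\alpha w(y,t)$ for all $y$
and $t\le r$. If $g$ is bounded and vanishes outside $3B$, then for
$0<\tau\le1$,
\begin{equation}\label{eq-interp}
\int_Z|g|^p\Gamma\,d\nu\lesssim A\tau^\alpha E_p(g)
+A\tau^{-sp}w(B)\biggl(\fint_{3B}|g|\,d\nu\biggr)^p.
\end{equation}
Indeed, let $g_t(x)=\fint_{B(x,t)}g\,d\nu$. Jensen's inequality and Fubini's
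theorem give
\[
\int_Z|g_t-g_{t/2}|^p\Gamma\,d\nu\lesssim A(t/r)^\alpha I_p(g,2t)
\lesssim A(t/r)^\alpha E_p(g).
\]
The function $g_{\tau r}$ vanishes outside $4B$, and
$|g_{\tau r}|\lesssim\tau^{-s}\fint_{3B}|g|\,d\nu$. Telescoping over
$t=2^{-j}\tau r$ at Lebesgue points gives \eqref{eq-interp}.

Put $B_n=(1+2^{-n})B$ for $n\ge-1$. For $n\ge0$, cover $B_n$ by
$\lesssim2^{ns}$ balls of radius $2^{-n-2}r$ centred in it, and let $\chi_n$ be
the maximum of their cutoffs from Lemma~\ref{lem-Morrey}. Then $\chi_n=1$ on
$B_n$, and its support has distance at least $2^{-n-1}r$ from
$Z\setminus B_{n-1}$. The function $\Gamma=\Gamma_p\chi_n+r^{-\s}$ is admissible
in \eqref{eq-interp} with $A\lesssim C^n$. Let
\[
f_n=(v-\tfrac12+2^{-n-1})_+,\quad F_n=\chi_nf_n,\quad
Y_n=\frac{E_p(F_n)}{w(B)}+\fint_{3B}F_n^p\,d\nu.
\]

We test the equation with $\chi_n^pf_n$. On $B_{n-1}\times B_{n-1}$ we use
\eqref{eq-point}. If $y\notin B_{n-1}$, then the middle term in \eqref{eq-point}
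is at least $-F_n(x)f_n(y)^{p-1}$, while $|\Delta F_n|=f_n(x)|\Delta\chi_n|$.
Assuming that $\eps_0\le1$, we obtain
\begin{equation}\label{eq-Cacc}
Y_n\lesssim\frac1{w(B)}\int_{B_{n-1}}f_n^p\Gamma\,d\nu+C^n\fint_{3B}F_n\,d\nu.
\end{equation}
In particular, $Y_0\lesssim1$.

For $n\ge1$ let $g=(F_{n-1}-2^{-n-1})_+$. Then $g=f_n$ on $B_{n-1}$,
$F_n\le g\le1$ and $E_p(g)\le Y_{n-1}w(B)$. By Chebyshev's inequality,
\[
\fint_{3B}g\,d\nu\le\frac{\nu(\{g>0\})}{\nu(3B)}\lesssim C^nY_{n-1}.
\]
If $0<Y_{n-1}\le1$, then \eqref{eq-interp} with
$\tau=Y_{n-1}^{(p-1)/(\alpha+sp)}$ gives
\[
\frac1{w(B)}\int_Zg^p\Gamma\,d\nu\lesssim C^nY_{n-1}^{1+\gamma},
\quad\text{where }\gamma=\frac{\alpha(p-1)}{\alpha+sp}.
\]
Since $\Gamma\ge r^{-\s}$, H\"older's inequality on $\{g>0\}$ now yields
$\fint_{3B}g\,d\nu\lesssim C^nY_{n-1}^{1+\gamma/p}$. By \eqref{eq-Cacc}, we get
$Y_n\lesssim C^nY_{n-1}^{1+\gamma/p}$ whenever $Y_{n-1}\le1$. So $Y_n\to0$, and
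the lemma follows, provided that $Y_1$ is small enough.

For $n=1$ we have
$\fint_{3B}g\,d\nu\le\fint_{3B}v_+\,d\nu\lesssim\eps_1:=\eps_0^{\min\{1,p-1\}}$.
Thus \eqref{eq-interp} and \eqref{eq-Cacc} give
$Y_1\lesssim\tau^\alpha+\tau^{-sp}\eps_1^p+\eps_1$. This is as small as needed
if we choose first $\tau$ and then $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Harnack}]
By covering $B$ with balls of one eighth of its radius, we may assume that $u$
is a solution in $8B$. Let $B=B(z,r)$ and $T=T(u,B)$. We may also assume that
$T>0$.

\emph{The upper bound.} Let $M(R)=\esssup_{B(z,R)}u$. For $x\in2B$ and $t\le r$,
doubling gives $T(u,B(x,t))\lesssim(r/t)^aT$ with a fixed $a>0$. Applying
Lemma~\ref{lem-DG} to multiples of $u$ on the balls $B(x,t)$, we get
\[
M(R)\le\tfrac12M(R+4t)+C(r/t)^aT\quad\text{if }R+4t\le2r.
\]
We iterate this from $R=r$ with $t=r/(8n^2)$, $n=1,2,\dots$. As $u$ is bounded,
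it follows that $M(r)\lesssim T$.

\emph{The lower bound.} Let $t=\lambda T$ with $\lambda>0$ small. Test the
subsolution $v=1-u/t$ with $\chi^pv_+$, where $\chi$ is a cutoff for $2B$ with
$E_p(\chi)\lesssim w(B)$. Since $v\le1$, the left-hand side of \eqref{eq-point}
is at least $-C|\Delta\chi|^p$. If $x\in A:=2B\cap\{u<t/2\}$ and $u(y)>t$, then
it is at least $\frac12(u(y)/t-1)^{p-1}$. Hence
\[
\frac{\nu(A)}{r^\s}\,T((u/t-1)_+,B)^{p-1}\lesssim
\int_A\int_Z\Bigl(\frac{u(y)}t-1\Bigr)_+^{p-1}k(x,y)\,d\nu(y)\,d\nu(x)
\lesssim w(B).
\]
For small $\lambda$ we have $T((u/t-1)_+,B)\gtrsim1/\lambda$, and thus
$\nu(A)\lesssim\lambda^{p-1}\nu(B)$. Consequently, for $x\in B$ and
$0<\tau\le1$,
\[
T((1-2u/t)_+,B(x,\tau r))^{p-1}\lesssim\tau^\s+\tau^{-s}\lambda^{p-1},
\]
where the two terms come from $Z\setminus2B$ and from $A$. Choose first $\tau$
and then $\lambda$ so that Lemma~\ref{lem-DG} applies to $1-2u/t$ on each ball
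$B(x,\tau r)$. Then $u\ge\lambda T/4$ a.e.\ in $B$.
\end{proof}

\begin{prop}\label{prop-conv}
The Harnack inequality on disconnected sets implies $\Cp_p$.
\end{prop}

\begin{proof}
Let $B=B(z,r)$. By covering, we may assume that $r<\diam Z/(40\kappa)$. Choose
$B'=B(z',r)$ with $10r\le d(z,z')<10\kappa r$, and let $\Omega=2B\cup2B'$ and
$G=Z\setminus(3B\cup3B')$. There is also a point $z''$ with
$20\kappa r\le d(z,z'')<20\kappa^2r$. As $B(z'',r)\subset G$,
\begin{equation}\label{eq-G}
\int_GJ(x,y)\,d\nu(y)\gtrsim r^{-\s}\quad\text{for }x\in\Omega.
\end{equation}

Let $\mathcal J(u)$ be the integral of $|\Delta u|^pJ$ over the pairs with at
least one point in $\Omega$. For $\varphi=1_{3B'}$ and for $\varphi=1_G$, we have
$\mathcal J(\varphi)\lesssim w(B)$ by \eqref{eq-basic}. Truncation, convexity and
Fatou's lemma give a minimizer $0\le u\le1$ of $\mathcal J$ among the functions
equal to $\varphi$ outside $\Omega$. It is a solution in $\Omega$, and
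\begin{equation}\label{eq-min}
E_p(u-\varphi)\lesssim\mathcal J(u)+\mathcal J(\varphi)\lesssim w(B).
\end{equation}

First take $\varphi=1_{3B'}$. Either $u\le\frac12$ a.e.\ in $B'$, or
$u\gtrsim1$ a.e.\ in $B$ by the Harnack inequality. Truncating a multiple of
$|u-\varphi|$ therefore gives a function $0\le\psi\le1_\Omega$ with
$E_p(\psi)\lesssim w(B)$, such that $\psi=1$ a.e.\ in $B''$, where $B''$ is one
of $B$ and $B'$.

Next let $u$ be the minimizer for $\varphi=1_G$. Suppose that $0<t\le\frac12$
and $u\le t/2$ a.e.\ in $B''$. The competitor $\tilde u=\max\{u,t\psi\}$
satisfies $|\Delta\tilde u|^p\le|\Delta u|^p+t^p|\Delta\psi|^p$ everywhere. On
$B''\times G$ it satisfies $|\Delta\tilde u|^p=(1-t)^p\le|\Delta u|^p-ct$. By
\eqref{eq-G},
\[
0\le\mathcal J(\tilde u)-\mathcal J(u)\le(Ct^p-c't)w(B).
\]
This is false for a fixed small $t$, since $p>1$. So $\esssup_{B''}u\gtrsim1$,
and the Harnack inequality gives $u\gtrsim1$ a.e.\ in $B$.

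Finally, $E_p(u1_{2B})\lesssim E_p(u1_\Omega)+w(B)\lesssim w(B)$ by
\eqref{eq-basic} and \eqref{eq-min}. A truncated multiple of $u1_{2B}$, changed
on a null set, is the required cutoff.
\end{proof}

\section{Proofs of the main results}\label{sect-proofs}

\emph{In this section, $\s=\theta p$ and $\shat=\that p$.}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a)$\Rightarrow$(c) Combine Theorem~\ref{thm-metric} for $q=p$ with
Proposition~\ref{prop-inv}.

(c)$\Rightarrow$(b) Combine Proposition~\ref{prop-nec} with
Lemma~\ref{lem-Morrey}.

(b)$\Rightarrow$(a) Use the same cutoff for $B(z,r)$. For pairs with $d(x,y)<r$
we have $d(x,y)^{-\s}\le r^{\eps p}d(x,y)^{-\s-\eps p}$, and the other pairs are
handled by \eqref{eq-basic}.

(a)$\Leftrightarrow$(d) This is Theorem~\ref{thm-Harnack} together with
Proposition~\ref{prop-conv}.

For the last statement, let $\that<a<1$. By Assouad's theorem
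\cite[Theorem~12.2]{Hei}, the snowflake $(Z,\dhat^a)$ of the doubling space
$(Z,\dhat)$ has a biLipschitz embedding into some $\R^N$. The image is complete,
and hence closed. Replacing $(\dhat,\that)$ by $(\dhat^a,\that/a)$ does not
change the energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inf}]
(a) Sufficiency is Proposition~\ref{prop-inv}. For necessity, fix a
gauge-preserving deformation with $\shat<p$ from Theorem~\ref{thm-metric}. Its
energy is comparable to that of any given energy-preserving deformation. Now
apply Proposition~\ref{prop-nec} with the given deformation in the role of
$(d,\nu,\s)$.

(b) By (a), we have $p\theta_*<q$ if and only if there is a gauge-preserving
deformation with $\shat<q$. By Lemma~\ref{lem-Morrey} and
Theorem~\ref{thm-metric}, this is equivalent to $\Cp_q$.

(c) We have $\theta_*<1$ by Theorem~\ref{thm-main}. If $p\theta_*<1$, then
$\Cp_1$ holds by (b). Theorem~\ref{thm-metric} then applies for every $0<q<1$,
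and so $\theta_*=0$. On $\R^n$, the bound $\Cp_q$ holds if and only if $\s<q$,
since for $\s\ge q$ only constants have finite energy~\cite{Bre}. The last claim
thus follows from (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-trace}]
Let $f\in B^\theta_p(Z)$, and let $F_t$ be the function in \eqref{eq-conv},
formed with the continuous cutoffs from Lemma~\ref{lem-Morrey}. Then $F_t\to f$
in $L^p$ as $t\to0$. By \eqref{eq-basic}, the pairs with $d(x,y)\ge t$
contribute $\lesssim E_p(f)+t^{-\s}\|F_t-f\|_{L^p}^p$ to $E_p(F_t)$. Hence
$E_p(F_t)\lesssim E_p(f)$ by \eqref{eq-conv}. Reflexivity and Mazur's lemma now
show that continuous functions are dense in $B^\theta_p(Z)$.

The same holds for $B^\that_p(Z,\dhat,\mu)$, where the deformation is the one
from Theorem~\ref{thm-metric} with $q=p$. By Proposition~\ref{prop-inv}, the
identity extends to an isomorphism between the two Besov spaces. Finally, by
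\cite[Theorem~1.1]{BBS}, every Besov space of smoothness $0<\that<1$ on a compact
space with a doubling measure is the trace space of $N^{1,p}(X)$. There $X$ is a
uniformized hyperbolic filling of that space, with a doubling measure and a
$1$-Poincar\'e inequality.
\end{proof}

\begin{remark}\label{rmk-carpet}
Let $Z$ be the Sierpi\'nski carpet with its self-similar measure, and let
$d_{w,q}$, $q>1$, be its $q$-walk dimension. By
Murugan--Shimizu~\cite[Theorems~1.4 and~1.5]{MS}, every ball $B$ of radius $r$
has a cutoff with $I_q(\chi,t)\lesssim(t/r)^{d_{w,q}-\s}w(B)$ for $t\le r$.
They also show that $\liminf_{t\to0}t^{\s-d_{w,q}}I_q(u,t)>0$ for every
nonconstant $u\in L^q$. By \eqref{eq-basic}, $\Cp_q$ therefore holds when
$\s<d_{w,q}$, while otherwise only constants have finite energy.

Thus every nontrivial Besov energy with $p>1$ on the carpet can be deformed into
one of smoothness less than $1$. Moreover, for $q>1$ we have $p\theta_*<q$ if
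and only if $\theta p<d_{w,q}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm-main} also covers energies of mixed or variable order. Replace
$d(x,y)^{\theta p}$ in \eqref{eq-Besov} by $\Psi(x,d(x,y))$, where
$\Psi(x,r)\simeq\Psi(y,r)$ for $d(x,y)\le r$, and
\[
(R/r)^{a}\lesssim\Psi(x,R)/\Psi(x,r)\lesssim(R/r)^{a'}\quad\text{for }r\le R,
\]
with $0<a\le a'$. Then $\Psi(x,d(x,y))$ is comparable to a quasimetric, and
hence to a power of a metric \cite[Proposition~14.5]{Hei}. This metric is
quasisymmetrically equivalent to $d$, and the energy is comparable to a Besov
energy with respect to it.
\end{remark}

\end{document}
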